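# Beyond class number one: function fields whose class group has small exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exactly eight function fields of positive genus over finite fields have trivial class group. We study the same problem when the class group has arbitrary exponent $e$. We prove that, over all finite fields together, only finitely many function fields have genus $g>(e-1)(e-2)/2$; the eight fields are the exceptions with $e=1$. More precisely, a function field is either a form of the Hermitian field of degree $e$, or it has $g\le e^2/4+O(e\log^3 2e)$. The constant $1/4$ is optimal. We also prove that only finitely many proper separable extensions of function fields of genus at least two have a relative class group of given exponent. This answers a question of Kadets and Keliher.

## 1. Introduction

Let $F$ be a function field of genus $g$ with full constant field $\mathbb F_q$ of characteristic $p$. Let $X$ be its smooth projective curve and $\mathrm{Cl}(F)$ its group of divisor classes of degree zero. The *relative class group* of a finite extension $F/K$ is the quotient of $\mathrm{Cl}(F)$ by the image of $\mathrm{Cl}(K)$. Logarithms are to base 2.

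### Previous results

Mercuri and Stirpe [MS], completing work of Leitzel, Madan and Queen [LMQ], proved that exactly eight fields with $g>0$ have $\mathrm{Cl}(F)=0$. Other proofs are in [SS] and [RV]. The theorem has been extended in two directions.

*Bounded order.* Class numbers two and three were treated by Le Brigand [LB] and Picone [Pi]. Kedlaya [Ke] solved the relative class number one problem. Arango-Piñeros, Chara, Hamakiotes, Kedlaya and Rama [ACHKR] reduced the problem for any fixed relative class number to a finite computation.

*Bounded exponent.* This is harder, because a group of exponent $e$ on $2g$ generators can have order $e^{2g}$. After work of Madan–Madden and Stichtenoth [St], the best general bound I know for the exponent of $\mathrm{Cl}(F)$ is that of Kadets and Keliher [KK, Theorem 1.2]:
$$e\ge \frac{\sqrt g}{4\lceil\log_q(7g+1)\rceil}.$$
They also bound the exponent of the relative class group, but those bounds are trivial when both $[F:K]$ and the genus of $K$ are about $\sqrt g$. They ask whether only finitely many separable coverings of curves of genus greater than 2 have a given relative exponent [KK, Question 5.3]. They note that this is open even for exponent 2. See also [ACHKR, §1.1].

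### New results

Call $F$ *Hermitian of degree $e$* if $e-1$ is a power of $p$ and $X$ is isomorphic over $\overline{\mathbb F}_q$ to the plane curve $u_0^e+u_1^e+u_2^e=0$. Its genus is then $(e-1)(e-2)/2$.

**Theorem 1.** *There is an absolute, effectively computable constant $C$ with the following property. If $\mathrm{Cl}(F)$ has exponent $e$, then either*

*(a) $F$ is Hermitian of degree $e$, or*

*(b) $g\le e^2/4+Ce(\log 2e)^3$.*

*Over every $\mathbb F_q$ there are infinitely many fields of type (a), and infinitely many fields not of type (a) with $g\ge e^2/4-e$.*

**Corollary 2.** *Up to isomorphism, and over all finite fields together, only finitely many function fields of positive genus satisfy*
$$g\ge (e-1)(e-2)/2$$
*without being Hermitian of degree $e$.*

The eight fields of [MS] are exactly the members of this finite set with $e=1$. The corollary gives $e\ge\sqrt{2g}$ with finitely many exceptions, which removes the logarithm from the Kadets–Keliher bound and has the optimal constant.

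A dichotomy like Theorem 1 was known for maximal curves over $\mathbb F_{Q^2}$, which have $e=Q+1$. Such a curve is Hermitian or has $4g\le(Q-1)^2$, by Rück–Stichtenoth [RS] and Fuhrmann–Torres [FT]. Theorem 1 assumes nothing about the zeta function.

**Theorem 3.** *Let $F/K$ be a finite separable extension with $F\ne K$, where $F$ has genus $g\ge2$ and constant field $\mathbb F_q$. Let $e$ be the exponent of the relative class group. Then*
$$e\ge\frac{g^{1/3}}{100\log g}\qquad\text{and}\qquad q\le(e+1)^4 .$$
*Hence, for each $e$, only finitely many fields $F$ occur, and only finitely many extensions $F/K$ with $K$ of genus at least 2.*

This answers the question of Kadets and Keliher for every exponent. It extends the finiteness results of [Ke] and [ACHKR] from bounded order to bounded exponent.

I do not compute $C$, list the exceptional fields for $e\ge2$, or reprove the list for $e=1$. I do not claim that the power $1/3$ in Theorem 3 is optimal.

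### Sources of ideas

Building functions from equivalences $eP\sim eP'$ is the basic device of the earlier work on exponents. Lemma 5 and the operator $n-\varphi^*\varphi_*$ in §3 are adapted from [KK]. The new ingredient for Theorem 3 is a count of determinant divisors in a direct image bundle.

The proof of Theorem 1 combines Castelnuovo–Halphen theory with orders of contact in the style of Stöhr–Voloch [SV] and [FT]. Its Step 6 adapts the classical Castelnuovo–Humbert argument on algebraic systems of curves.

## 2. Preliminaries

Write $k=\overline{\mathbb F}_q$. We use Castelnuovo's genus bound, which holds in every characteristic [Ra, Corollary 2.8], in the following form. If $g>0$ and $|D|$ defines a map birational onto its image, then
$$\ell(D)\le 2+\frac{(\deg D)^2}{2g}. \tag{1}$$

**Lemma 4.** *Suppose that $e$ kills the relative class group of $F/K$.*

*(i) If $K$ has constant field $\mathbb F_q$ and genus less than $g$, then $q\le(e+1)^2$.*

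*(ii) If $F=K\mathbb F_q\ne K$ and $g>0$, then $q\le(e+1)^4$.*

*Proof.* (i) Let $A$ be the quotient of the Jacobian of $F$ by the image of the Jacobian of $K$, and let $a=\dim A>0$. By Lang's theorem, $\mathrm{Cl}(F)\to A(\mathbb F_q)$ is surjective. So $e$ kills $A(\mathbb F_q)$, and $(\sqrt q-1)^{2a}\le\#A(\mathbb F_q)\le e^{2a}$.

(ii) The constant field of $K$ has at most $\sqrt q$ elements. By the Weil bounds, the relative class group has order at least
$$(\sqrt q-1)^{2g}/(q^{1/4}+1)^{2g}=(q^{1/4}-1)^{2g}.$$
It is generated by $2g$ elements, so its order is at most $e^{2g}$. ∎

Whenever $g>10^6$, **fix a prime $d$ with $10\log g\le d\le20\log g$.** Then $4d\le g$ and $q^{d-j}\ge g^{10}/2^j$ for $0\le j\le d$. The Weil bound gives $\#X(\mathbb F_{q^d})\ge\frac34q^d$.

Every function field has a divisor of degree one, so $F$ has a nonconstant function of degree at most $g+1$. A nonconstant function of least degree is not a $p$-th power, so it is separating.

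**Lemma 5.** *Let $g>10^6$, and let $z\in F$ be separating of degree at most $2g$. There is a set $\mathcal S$ of at least $q^d/g^2$ places of degree $d$ that are unramified for $z$ and whose images under $z$ are distinct places of degree $d$.*

*If $f\in F^*$ has a zero $P\in\mathcal S$ and no other zero above $z(P)$, then $F=\mathbb F_q(z,f)$. In particular, this holds if $f$ is nonconstant and all its zeros lie in $\mathcal S$.*

*Proof.* At most $6g$ geometric points ramify for $z$, and at most $2g(q+1)$ map to $\mathbb P^1(\mathbb F_q)$. At least $q^d/2$ points of $X(\mathbb F_{q^d})$ remain. They and their images have degree $d$, since $d$ is prime. At most $2gd$ of them lie over any one place of $\mathbb P^1$. Choosing one place above each image gives at least $q^d/(4gd)\ge q^d/g^2$ places.

Put $F_0=\mathbb F_q(z,f)$. The place $P$ is unramified and has residue degree one over $F_0$. Every place above $P\cap F_0$ is a zero of $f$ above $z(P)$, so it equals $P$. Hence $[F:F_0]=1$. ∎

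The next lemma says that high contact at many points forces high contact everywhere. For a space $W$ of sections of a line bundle, $W(-ax)$ denotes the subspace vanishing to order at least $a$ at $x$.

**Lemma 6.** *Let $g\ge1$ and $a\ge1$. Let $0\neq W\subset H^0(X_k,\mathcal L)$, and put $\beta=(\dim W)(\deg\mathcal L+2ag)$. There is a subbundle $\mathcal K\subset W\otimes\mathcal O_X$ with $-\deg\mathcal K\le\beta$ such that $\mathcal K_x\subset W(-ax)$ for every geometric point $x$, with equality outside at most $\beta$ points.*

*In particular, if $W(-ax)\ne0$ for more than $\beta$ points of $X(k)$, then $W(-ax)\neq0$ for every geometric point, including the generic one.*

*Proof.* Let $\mathcal P$ be the bundle of principal parts with fibres $\mathcal L/\mathfrak m_x^a\mathcal L$. Let $\mathcal K$ and $\mathcal I$ be the kernel and image of $W\otimes\mathcal O_X\to\mathcal P$.

The bundle $\mathcal P$ has a filtration with quotients $\mathcal L\otimes\Omega_X^{\otimes i}$ for $0\le i<a$. Hence the saturation $\mathcal I'$ of $\mathcal I$ has degree at most $\beta$. Since $\mathcal I$ is globally generated, $0\le\deg\mathcal I=-\deg\mathcal K\le\beta$. So $\mathcal I'/\mathcal I$ has length at most $\beta$, and outside its support $\mathcal K_x=W(-ax)$. ∎

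## 3. Proof of Theorem 3

If $F\ne K\mathbb F_q$, we may replace $K$ by $K\mathbb F_q$ in proving the two inequalities, since this replaces $e$ by a divisor of $e$. So either $F/K$ is a constant extension, or both fields have constant field $\mathbb F_q$. In the second case $K$ has genus less than $g$, by Riemann–Hurwitz. Lemma 4 gives the bound on $q$.

The lower bound on $e$ is trivial for $g\le10^6$, so assume $g>10^6$. Let $z$ be a nonconstant function of least degree, take $\mathcal S$ from Lemma 5, and put $m=ed$. We will construct:

* **(I)** a function $f$ with $F=\mathbb F_q(z,f)$ and $0<\deg f\le2m^2$;
* **(II)** an effective divisor $G$ with $0<\deg G\le2m^2$ and $\ell(G)-1\ge\deg G/(3m)$.

These suffice. Choose $j$ with $2m^2\le\deg(jG)\le4m^2$, and put $D=jG+(z)_\infty+(f)_\infty$. Then $\deg D\le8m^2$ and $|D|$ is birational. The function $\ell-1$ is superadditive on effective divisors, so $\ell(D)-2\ge2m/3$. By (1),
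$$g\le48m^3\le10^6e^3(\log g)^3,$$
which is the required bound.

If (I) holds with $\deg f\le2m$, then $G=(f)_\infty$ satisfies (II).

### 3.1. Two easy cases

*Constant extensions.* Let $\theta$ generate $\mathrm{Gal}(F/K)$. A place of degree $d$ fixed by $\theta$ comes from a place of $K$ of degree $d$. There are at most $(g+1)(q^{d/2}+1)<|\mathcal S|-2$ of these. So we can choose distinct $P,P'\in\mathcal S$ with $\theta P\ne P$ and $z(P)\ne z(\theta P')$. The divisor $e(1-\theta)(P-P')$ is principal. By Lemma 5, its function satisfies (I) with degree at most $2m$.

From now on, $F/K$ comes from a separable map $\varphi:X\to Y$ over $\mathbb F_q$ of degree $n\ge2$. Fix $P_*\in\mathcal S$. For each $P\in\mathcal S$, choose a divisor $E_P$ of degree zero on $Y$ and $f_P\in F^*$ with
$$\operatorname{div}f_P=eP-eP_*+\varphi^*E_P. \tag{2}$$

*Base of genus at most one.* Here $\#\mathrm{Cl}(K)\le3q<|\mathcal S|$. So $E_P\sim E_{P'}$ for some $P\ne P'$, and then $eP\sim eP'$. This gives (I) with degree $m$.

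### 3.2. A slope estimate

Now let $Y$ have genus at least 2, so that $n<g$. Remove from $\mathcal S$ every place that is the only place above its image in $Y$. Such a place is ramified for $\varphi$ or, as $d$ is prime, lies above a rational place. At most $2g+g(q+1)$ places are removed, so at least $q^d/(2g^2)$ remain.

Put $\mathcal L=\mathcal O_X(eP_*)$ and $\mathcal E=\varphi_*\mathcal L$. The generic fibre of $\mathcal E$ is the $n$-dimensional $K$-vector space $F$. By (2), multiplication by $f_P$ maps $\mathcal O_Y(E_P)$ into $\mathcal E$.

**Lemma 7.** *A subbundle $\mathcal W\subset\mathcal E$ of rank $r$ has degree at most $rm/n$.*

*Proof.* Work over $k$. Let $\pi:Y'\to Y$ be the Galois closure of $\varphi$, and let $\pi_1,\dots,\pi_n:Y'\to X$ be the maps over $Y$. By separability, the natural map $\pi^*\mathcal E\to\bigoplus_i\pi_i^*\mathcal L$ is generically an isomorphism. Each summand has degree $m(\deg\pi)/n$. The projection of $\pi^*\mathcal W$ to some $r$ of the summands is generically an isomorphism. Take determinants. ∎

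Call a subset of $\mathcal S$ *independent* if its functions $f_P$ are linearly independent over $K$. The *rank* of a subset is the dimension of the $K$-span of its functions. This span is the generic fibre of a unique subbundle of $\mathcal E$.

### 3.3. The case $n\le m$

For (I), choose $P'\in\mathcal S$. Then choose $P\in\mathcal S$ such that $z(P)$ is not the image of a place in the support of $\varphi^*\varphi_*P'$. This excludes at most $n$ places.

The operator $n-\varphi^*\varphi_*$ kills pullbacks and preserves principal divisors. Hence
$$e(n-\varphi^*\varphi_*)(P-P')=\operatorname{div}f$$
for some $f$, and $\deg f\le2nm\le2m^2$. The place $P$ is a zero of $f$, because it is not the only place above $\varphi(P)$. All other zeros lie in the support of $\varphi^*\varphi_*P'$. Lemma 5 gives (I).

For (II), take a minimal dependent subset $\mathcal C\subset\mathcal S$, of size $r+1\le n+1$. We have $r\ge2$. Indeed, if $f_P/f_{P'}\in K$ with $P\neq P'$, then $e(P-P')$ is a pullback, so $P$ is the only place above its image.

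Let $\mathcal W$ be the subbundle spanned by $\mathcal C$. The kernel $\mathcal N$ of $\bigoplus_{P\in\mathcal C}\mathcal O_Y(E_P)\to\mathcal W$ is a line bundle, and
$$\deg\mathcal N\ge-\deg\mathcal W\ge-rm/n.$$
By minimality, each projection $\mathcal N\to\mathcal O_Y(E_P)$ is nonzero. Any $r$ of the composites $\mathcal N\to\mathcal O_Y(E_P)\to\mathcal E$ are therefore linearly independent. By adjunction, $h^0(\mathcal L\otimes\varphi^*\mathcal N^{-1})\ge r$. This line bundle has degree at most
$$(r+1)m\le\min\{2m^2,\ 3m(r-1)\}.$$
This gives (II).

### 3.4. The case $n>m$

The curve $Y$ has a map of degree at most $g$ to $\mathbb P^1$, so $\#Y(\mathbb F_{q^j})\le(2gq)^j$ for all $j$. Its zeta function is therefore dominated coefficientwise by $(1-2gqu)^{-1}$. So $Y$ has at most $(2gq)^\delta$ effective divisors of degree $\delta$.

Put $R=2gq^2$. Then $|\mathcal S|\ge Rn$. Choose a minimal nonempty subset $\mathcal S'\subset\mathcal S$ with $|\mathcal S'|\ge R\operatorname{rank}\mathcal S'$. Let $r$ be its rank, $\mathcal W$ the subbundle it spans, and $\delta=\deg\mathcal W$.

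For each basis $B\subset\mathcal S'$, the determinant of $\bigoplus_{P\in B}\mathcal O_Y(E_P)\to\mathcal W$ vanishes on an effective divisor
$$D_B\sim c_1(\mathcal W)-\sum_{P\in B}E_P \tag{3}$$
of degree $\delta$. Thus $\delta\ge0$. Lemma 7 gives $\delta\le rm/n$, so $\delta<r$ and $\delta\le m$. Put $t=\delta+1$, and fix an independent set $A\subset\mathcal S'$ of size $r-t$.

By minimality of $\mathcal S'$, a subspace of dimension $j<r$ contains $f_P$ for at most $Rj$ places $P\in\mathcal S'$. At least $R(r-j)$ of these functions lie outside it. Extending $A$ one element at a time, we find at least
$$\frac{(Rt)\,(R(t-1))\cdots R}{t!}=R^t$$
bases containing $A$. At least $R^t/(2gq)^\delta\ge q^t$ of them have the same divisor $D_B$.

For these bases, (2) and (3) show that the distinct effective divisors $e\sum_{P\in B\setminus A}P$ are linearly equivalent. Their degree is $tm\le2m^2$. A class with at least $q^t$ effective divisors has $\ell\ge t+1$, which gives (II). The difference of two of these divisors is the divisor of a nonconstant function with all its zeros in $\mathcal S$, which gives (I).

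### 3.5. Finiteness

For fixed $e$, both $g$ and $q$ are bounded, so only finitely many $F$ occur. If the original field $K$ has genus at least 2, then $[F:K]\le(g-1)\log q$. Also $K$ is generated over its constant field by functions of degree at most $2g+1$. These have bounded degree in $F$, and $F$ has only finitely many elements of bounded degree. So there are finitely many $K$. ∎

## 4. Curves of large genus compared with the exponent

The main part of Theorem 1 is the following statement.

**Proposition 8.** *There is an effective absolute constant $g_0>10^6$ with the following property. Let $g\ge g_0$, and let $e$ be the least positive integer such that $eP\sim eP'$ for all places $P,P'$ of degree $d$. If*
$$g>e^2/4+13ed^3, \tag{4}$$
*then $F$ is Hermitian of degree $e$.*

We first place $X$ on a surface of small degree. The divisors $eP$ produce curves on this surface that have very high contact with $X$. We show that these curves are the tangent lines of a plane model of $X$, and then identify the model.

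### Step 1. A birational linear system

Put $m=ed$, so that $m<g$. Fix a place $P_0$ of degree $d$, and put $L=\mathcal O_X(eP_0)$. Every place $P$ of degree $d$ gives a section $s_P$ of $L$, defined over $\mathbb F_q$, with divisor $eP$. There are more than $q^3$ such places. So $L$ has no base points, and $V=H^0(X_k,L)$ has dimension $N+1\ge4$.

By minimality of $e$, some ratio $z=s_{P_1}/s_{P_0}$ is not a $p$-th power. Lemma 5, applied to this $z$, gives $F=\mathbb F_q(z,s_P/s_{P_0})$ for some $P$. Thus $V$ maps $X$ birationally onto a curve $X_1\subset\mathbb P^N$ of degree $m$. From now on we work over $k$.

By (1) and (4),
$$\sqrt g/d\le e<2\sqrt g,\qquad m^2/g<4d^2,\qquad \dim V\le2+2d^2 .$$
Since $d\le20\log g$, **we may assume that $e$ exceeds any fixed polynomial in $d$**, by enlarging $g_0$. We do this finitely many times, and this is the only source of the constant $g_0$.

In each use of Lemma 6 below, $a\le e$, and $\dim W$ and $(\deg\mathcal L)/e$ are bounded by fixed polynomials in $d$. **So we always have $\beta\le g^2$.**

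Let $\operatorname{gon}X$ be the gonality over $k$. Add $\lfloor m/\operatorname{gon}X\rfloor$ fibres of a map of least degree to $eP_0$, and apply (1). This gives $m/\operatorname{gon}X\le2+8d^2$, so
$$\operatorname{gon}X\ge e/(9d). \tag{5}$$

### Step 2. The curve $X_1$ lies on an irreducible surface $S$ of degree $\sigma\le12d^2$

Put $t=12d^2$. By (1), $h^0(L^t)\le2+2t^2d^2<\binom{t+3}3$. Hence:

> Any four elements of $V$ satisfy a nonzero homogeneous relation of degree $t$.

Divide by a general section, and regard $V$ as a space of functions with basis $1,f_1,\dots,f_N$. We may assume that $(1:f_1:f_2)$ maps $X$ birationally onto a plane curve of degree $m$.

This plane curve defines a valuation of $k(u,v)=k(\mathbb P^2)$ with residue field $k(X)$. Extend the valuation to an algebraic closure of $k(u,v)$. Every nonzero polynomial in $u,v$ of degree less than $m$ is a unit.

Call an element $\alpha$ of the algebraic closure *small* if $G(u,v,\alpha)=0$ for some nonzero polynomial $G$ of total degree at most $t$. The leading coefficient of $G$ in its last variable is a unit, so small elements lie in the valuation ring.

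Every $f\in V$ is the residue of a small element. To see this, take a relation $G(f_1,f_2,f)=0$ of degree at most $t$. Since $t<m$, it involves the last variable. Factor $G(u,v,w)$ as a polynomial in $w$, and reduce.

**Claim.** *Let $\alpha_1,\dots,\alpha_4$ be small, and let $R\in k[w_1,\dots,w_4]$ have degree at most $t$. If $R(\alpha_1,\dots,\alpha_4)$ has residue zero, then it is zero.*

Let $\Sigma\subset\mathbb A^6$ be the surface over $k$ with generic point $(u,v,\alpha_1,\dots,\alpha_4)$. It is a component of the locus defined by the four equations $G_i(u,v,w_i)=0$, because that locus is finite over the generic point of $\mathbb A^2$. By Bézout's inequality, $\deg\Sigma\le t^4$.

The image of $\Sigma$ under $(u,v,R)$ has degree at most $t^6$, since the preimage of a line is cut out by two equations of degree at most $t$. So $R(\alpha)$ is a root of an irreducible polynomial in $k[u,v,w]$ of total degree at most $t^6<m$. If $R(\alpha)\ne0$, the constant term of this polynomial in $w$ is nonzero, hence a unit. Then $R(\alpha)$ has nonzero residue. This proves the claim.

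Apply the claim to linear polynomials. It shows that each $f\in V$ has a unique small lift $\tilde f$, and that $f\mapsto\tilde f$ is $k$-linear. Let $S\subset\mathbb P^N$ be the variety with generic point $(1:\tilde f_1:\dots:\tilde f_N)$. It is a surface, since $\tilde f_1=u$ and $\tilde f_2=v$. Taking residues shows that it contains $X_1$.

By the claim, any four linear forms satisfy a relation of degree $t$ on $S$. A general projection of $S$ to $\mathbb P^3$ is finite and birational onto its image. Hence $\sigma=\deg S\le t$.

The surface $S$ is stable under the $q$-power Frobenius $\Phi$. Otherwise $X_1$ would be a component of $S\cap\Phi(S)$, which would give $m\le\sigma^2$.

### Step 3. A Halphen-type bound

Project generally to $\mathbb P^3$ and take a general plane section. We obtain a set $\Gamma$ of $m$ distinct points on an integral plane curve of degree $\sigma$. Let $h_\Gamma$ be the Hilbert function of $\Gamma$. Since $h^0(L^j)-h^0(L^{j-1})\ge h_\Gamma(j)$, Riemann–Roch gives
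$$g\le\sum_{j\ge1}\bigl(m-h_\Gamma(j)\bigr).$$

If $j\sigma<m$, a form of degree $j$ vanishing on $\Gamma$ vanishes on the plane curve. Hence $h_\Gamma(j)\ge j\sigma-\sigma^2$. These $j$ contribute at most $m^2/(2\sigma)+m\sigma$ to the sum.

At the last such $j$ we have $m-h_\Gamma(j)\le2\sigma^2$. The function $h_\Gamma$ increases strictly until it reaches $m$, so the remaining terms contribute at most $4\sigma^4$. As $\sigma\le12d^2$ and $e$ is large,
$$g\le\frac{e^2d^2}{2\sigma}+13ed^3. \tag{6}$$
Comparing with (4), we get
$$\sigma<2d^2. \tag{7}$$

### Step 4. Osculating curves

Call $x\in X$ *good* if $X_1$ and $S$ are both smooth at its image. At most $2m^2$ points are not good. To see this, project $X_1$ to $\mathbb P^2$ and $S$ to $\mathbb P^3$, finitely and birationally. Take a nonzero partial derivative of each image equation. Neither vanishes identically on $X$; for the second this follows from $m>\sigma^2$. Together they have at most $m^2+m\sigma$ zeros on $X$, and all other points are good.

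Let $x$ be good, and let $T\subset S$ be an integral curve of degree at most $\sigma$. Write $i_x(T)$ for the intersection multiplicity of $T$ and $X_1$ on $S$ at $x$. Say that $T$ *osculates at $x$* if $i_x(T)>\sigma^2$. In that case:

> **(∗)** A form $G$ of degree at most $\sigma$ vanishes on $T$ if and only if $\operatorname{ord}_x(G|_X)>\sigma^2$.

The forward implication is clear. Conversely, suppose $G$ does not vanish on $T$. Let $\xi,\eta\in\mathcal O=\mathcal O_{S,x}$ be local equations of $X_1$ and $T$. Then
$$\min\{i_x(T),\operatorname{ord}_xG\}=\operatorname{length}\mathcal O/(\xi,\eta,G)\le\operatorname{length}\mathcal O/(\eta,G)\le\sigma^2,$$
which proves (∗).

An integral curve is cut out set-theoretically by cones of at most its own degree. So (∗) shows that at most one curve osculates at $x$.

Suppose that $0\neq s\in V(-ex)$. Write the corresponding hyperplane section of $S$ as $\sum\mu_iT_i$. Then
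$$\sum\mu_i\deg T_i=\sigma,\qquad\sum\mu_i\,i_x(T_i)=\operatorname{ord}_xs\ge e. \tag{8}$$
So some component has $i_x(T_i)\ge e/\sigma>\sigma^2$.

The sections $s_P$ show that $V(-ex)\ne0$ for more than $g^2$ points. By Lemma 6 this holds everywhere. Thus **each good point $x$ has a unique osculating curve $T_x$, and $i_x(T_x)\ge e/\sigma$.** The same argument applies to the geometric generic point of $X$.

### Step 5. Frobenius bounds the degree of $T_x$

Apply Lemma 6 to $V$ with $a=\sigma^2+1$. The bundle $\mathcal K$ is nonzero and defined over $\mathbb F_q$. It gives a morphism $\kappa:x\mapsto\mathcal K_x$ from $X$ to a Grassmannian, of Plücker degree at most $g^2$. This morphism is nonconstant, because a nonzero section cannot vanish everywhere. By (∗), for all but $g^2$ good points,
$$\mathcal K_x=V(-ax)=\{\text{linear forms vanishing on }T_x\}. \tag{9}$$

Choose Plücker coordinates $c_0,c_1$ with nonconstant ratio. If $\kappa(x)$ is $\mathbb F_q$-rational, then the nonzero section $c_0^qc_1-c_0c_1^q$ vanishes at $x$. This happens for at most $(q+1)g^2$ points.

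Let $\mathcal X_0$ be the set of good points $x\in X(\mathbb F_{q^d})$ that satisfy (9) and for which $\kappa(x)$ is not $\mathbb F_q$-rational. Then
$$|\mathcal X_0|\ge\tfrac34q^d-2m^2-(q+2)g^2\ge q^d/2.$$
Let $x\in\mathcal X_0$ belong to the place $P$. Since $d$ is prime, the $d$ conjugates of $\kappa(x)$ are distinct. This has two consequences.

*First, $x\mapsto T_x$ is injective outside a finite subset of $X$.* For $x\in\mathcal X_0$, suppose $\kappa(y)=\kappa(x)$. Then $s_P\in\mathcal K_y$ vanishes at $y$. So $y$ is conjugate to $x$, and therefore $y=x$. Thus $\kappa$ has at least $q^d/2$ fibres consisting of a single point.

If $\kappa$ had separable degree greater than one onto its image, each such fibre would give a ramification point of its separable part. Riemann–Hurwitz allows at most $2g+2g^2$ of these. So $\kappa$ is injective outside a finite set, and (9) gives the assertion.

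*Second, the curves $T_x$ have small degree.* For $x\in\mathcal X_0$, the curves $\Phi^i(T_x)$ with $0\le i<d$ are distinct. They all occur with the same multiplicity $\mu_x\ge1$ in the hyperplane section given by $s_P$. Hence $\deg T_x\le\sigma/(\mu_xd)$.

Choose a subset $\mathcal X\subset\mathcal X_0$ of size at least $q^d/(2\sigma)>g^2$ on which $\mu_x$ has a constant value $\mu$. Put $\tau=\lfloor\sigma/(\mu d)\rfloor$. No other component of the hyperplane section osculates at $x$, so (8) gives
$$\mu\,i_x(T_x)\ge e-\sigma^3\qquad(x\in\mathcal X). \tag{10}$$

We claim that
$$\deg T_y\le\tau\qquad\text{for every good }y\in X(k). \tag{11}$$
Choose a linear projection to $\mathbb P^2$ that is finite on $S$ and birational on both $T_y$ and $X_1$. Let $W\subset H^0(L^\tau)$ be the space of forms of degree $\tau$ in its three coordinates. For $x\in\mathcal X$, some nonzero member of $W$ vanishes on $T_x$, so $W(-ax)\ne0$. By Lemma 6, $W(-ay)\ne0$. By (∗), a nonzero member of $W$ vanishes on $T_y$. This proves (11).

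### Step 6. The osculating curves are lines in a plane model

Let $\tilde S\to S$ be a projective resolution of singularities that is an isomorphism over the smooth locus. Let $H$ be the pullback of the hyperplane class, and $\tilde X$ the strict transform of $X_1$. Then $H^2=\sigma$ and $H\cdot\tilde X=m$.

By uniqueness, the osculating curve at the geometric generic point is defined over a finite purely inseparable extension of $k(X)$. Spread out its strict transform. We obtain a smooth irreducible curve $B$, purely inseparable over an open subset of $X$, and a flat family $\mathcal T\subset B\times\tilde S$ with integral fibres $\mathcal T_b$.

The degree is constant in the family, and contact can only increase under specialization. So, after shrinking $B$, the fibre $\mathcal T_b$ is the strict transform of $T_x$, where $x$ is the image of $b$. By Step 5 we may assume that distinct $b$ give distinct curves. Write $T$ for their numerical class.

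*At least three members of the family pass through a general point of $\tilde S$.* Otherwise, composing the dominant map $\mathcal T\to S$ with a finite linear projection gives a map $\mathcal T\to\mathbb P^2$ of separable degree $s\le2\sigma$. The separable closure of $k(\mathbb P^2)$ in $k(\mathcal T)$ contains $k(B)^{p^i}$ for some $i$. The latter is the function field of a Frobenius twist $B'$ of $X$, which has the same gonality as $X$.

Mapping fibres to $B'$ gives a nonconstant rational map $\mathbb P^2\dashrightarrow\operatorname{Sym}^sB'$. Its composite with the map to $\operatorname{Pic}^sB'$ is constant. So a divisor of degree $s$ on $B'$ moves, and $\operatorname{gon}X\le2\sigma$. This contradicts (5).

In particular $T^2\ge1$. The Hodge index theorem, (11) and (7) give
$$\sigma\le\sigma\,T^2\le(H\cdot T)^2\le\frac{\sigma^2}{\mu^2d^2}<\frac{2\sigma}{\mu^2}. \tag{12}$$
Therefore **$T^2=1$ and $\mu=1$.**

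Two distinct members of the family now meet in exactly one reduced point $\iota(b,b')$. This defines a dominant morphism $\iota$ from $B\times B$ minus the diagonal to $\tilde S$.

Let $\mathrm{alb}$ be the Albanese map of $\tilde S$. A rational map from a product of curves to an abelian variety splits as a sum, so
$$\mathrm{alb}(\iota(b,b'))=\alpha_1(b)+\alpha_2(b').$$
For general $(b,b')$, a third member $\mathcal T_{b''}$ passes through $\iota(b,b')$. Then $\iota(b,b'')=\iota(b',b'')$, and so $\alpha_1(b)=\alpha_1(b')$. Thus $\alpha_1$ is constant, and likewise $\alpha_2$. The Albanese variety is therefore trivial, and so is its dual, the Picard variety. Hence the curves $\mathcal T_b$ are linearly equivalent.

Their complete linear system has no base point, because $\iota$ is nonconstant. Since $T^2=1$, it defines a birational morphism $\psi:\tilde S\to\mathbb P^2$.

Put $n=\tilde X\cdot T>0$. The curve $\tilde X$ is not contracted, so $\psi$ maps it birationally onto a plane curve $Z$ of degree $n$. A hypersurface of degree $\tau$ that contains $T_x$ but not $X_1$ shows that
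$$n\le\tau m\le2ed^2. \tag{13}$$
For general $x$, the curve $T_x$ corresponds to the tangent line of $Z$ at $x$. So the Gauss map of $Z$ is generically injective.

### Step 7. The dual curve forces $n=e$

Let $A$ be the pullback of $\mathcal O_{\mathbb P^2}(1)$ to $X$, and let $U=\langle u_0,u_1,u_2\rangle\subset H^0(A)$ be the space of lines. Put $e_1=e-\sigma^3\ge e/2$.

At a general point some line has contact at least $e/\sigma$ with $X$. By Lemma 6 this holds at every point. Take such a line at $x\in\mathcal X$. Its pullback to $\tilde S$ has $H$-degree at most $\sigma$. Each component through $x$ has positive $H$-degree, because $\tilde S\to S$ is an isomorphism there. So one component has contact at least $e/\sigma^2>\sigma^2$, and this component is $T_x$.

By (10) with $\mu=1$, the line has contact at least $e_1$ at $x$. Since $|\mathcal X|>g^2$, Lemma 6 shows that the order of contact $Q$ of a general tangent line satisfies $Q\ge e_1$.

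We use the generic order of contact theorem of Hefez and Kleiman [HK, §3]: *if the general tangent line of an integral plane curve has order of contact $Q>2$, then $Q$ is the inseparable degree of the Gauss map.*

So $Q$ is a power of $p$. Our Gauss map is generically injective, so the function field of the dual curve is $k(X)^Q$. The Gauss map therefore has the form $(z_0^Q:z_1^Q:z_2^Q)$, where $(z_0:z_1:z_2)$ maps $X$ birationally onto a plane curve, say of degree $n'$. The $z_i$ are sections of a line bundle $A'$ of degree $n'$. They span a space $U'$ of dimension three, since $g>0$. Each point lies on its own tangent line, so
$$z_0^Qu_0+z_1^Qu_1+z_2^Qu_2=0. \tag{14}$$

The Gauss map is also given by the sections $u_i\,du_j-u_j\,du_i$ of $A^2\otimes\Omega_X$. Hence $Qn'\le2g-2+2n$. With (13) and the genus bound for plane curves, this gives
$$\sqrt{2g}\le n'\le 2g/e_1+8d^2. \tag{15}$$
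Multiply by $e_1/\sqrt{2g}$, which is less than $\sqrt2$. We get $e_1\le\sqrt{2g}+12d^2$, and so
$$g\ge e^2/2-O(ed^6). \tag{16}$$
Here and below the implied constants are absolute and effective.

If $\sigma\ge d^2+1$, then (6) gives $g\le e^2/2-e^2/(2d^2+2)+13ed^3$, which contradicts (16). So $\sigma\le d^2$. Now (12) forces $\sigma=d^2$ and $H\cdot T=d$. By the equality case of the Hodge index theorem, $H$ is numerically equivalent to $dT$. Thus
$$n=m/d=e.$$
In particular $2g\le e^2$, and (15) gives $n'\le e+O(d^6)$.

### Step 8. The two plane models coincide

By (1) and (16),
$$h^0(A\otimes A')\le2+\frac{(e+n')^2}{2g}\le6+O(d^6/e).$$
Hence $h^0(A\otimes A')\le6$. Also $\deg(A'\otimes A^{-1})\le O(d^6)$, which is less than $\operatorname{gon}X$ by (5). Hence $h^0(A'\otimes A^{-1})\le1$.

Let $y_0,y_1,y_2$ be a basis of $U$ such that $y_0$ and $y_1$ have no common zero on $X$. Suppose that $y_0U'\cap y_1U'=0$. By dimension, $y_2U'\subset y_0U'+y_1U'$. So there are constant $3\times3$ matrices $M_0,M_1$ such that $y_2I-y_0M_0-y_1M_1$ kills the vector $(z_0,z_1,z_2)$. Its determinant is a nonzero cubic form vanishing on $Z$. This is impossible, since $e>3$.

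Thus $y_0w_1=y_1w_0$ for some nonzero $w_0,w_1\in U'$. Then $c=w_0/y_0=w_1/y_1$ is a regular section of $A'\otimes A^{-1}$, and $cy_0,cy_1\in U'$. Up to a scalar, $c$ does not depend on the pencil $\langle y_0,y_1\rangle$. Varying the pencil gives $U'=cU$.

By (14), $Z$ therefore lies on a curve
$$\sum_{i,j}a_{ij}u_i^Qu_j=0$$
with $(a_{ij})$ invertible. By the Lang–Steinberg theorem, $(a_{ij})=(M^{(Q)})^{\mathsf T}M$ for some $M\in\mathrm{GL}_3(k)$, where $M^{(Q)}$ is the matrix of $Q$-th powers of the entries of $M$. So this curve is projectively equivalent to the smooth curve $\sum u_i^{Q+1}=0$. It must equal $Z$, and $e=Q+1$. This proves Proposition 8. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**The dichotomy.** Let $e$ be the exponent of $\mathrm{Cl}(F)$. Taking $C\ge g_0$, we may assume $g\ge g_0$. Let $e'$ be the integer defined in Proposition 8. It divides $e$.

Suppose $F$ is Hermitian of degree $e'$. If $e'=e$, then (a) holds. Otherwise $e'\le e/2$, so $g\le e^2/8$ and (b) holds.

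If $F$ is not Hermitian of degree $e'$, then Proposition 8 gives
$$g\le e^2/4+13e(20\log g)^3 .$$
This implies $\log g=O(\log2e)$, and hence (b).

**Sharpness.** Let $Q$ be a large power of $q$. Consider the following curves over $\mathbb F_q$.

| Curve | Genus |
|---|---|
| $x^{Q+1}+y^{Q+1}+1=0$ | $Q(Q-1)/2$ |
| $y^Q+y=x^{(Q+1)/2}$, for $Q$ odd | $(Q-1)^2/4$ |
| $y^{Q/2}+y^{Q/4}+\dots+y=x^{Q+1}$, for $Q$ even | $Q(Q-2)/4$ |

The first is the Hermitian curve, and over $\mathbb F_{Q^2}$ it covers the others. So all three are maximal over $\mathbb F_{Q^2}$, and the $Q^2$-power Frobenius acts on their Jacobians as $-Q$. Their class groups over $\mathbb F_{Q^2}$, and hence over $\mathbb F_q$, are killed by $Q+1$.

If the exponent were a proper divisor of $Q+1$, the dichotomy would give $g\le(\frac18+o(1))Q^2$, which is false. So $e=Q+1$. The first curve is then of type (a). The other two are not, and they satisfy $g\ge Q(Q-2)/4\ge e^2/4-e$. This completes the proof of Theorem 1. ∎

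**Proof of Corollary 2.** Suppose $g>0$, $g\ge(e-1)(e-2)/2$, and $F$ is not Hermitian of degree $e$. Then (b) bounds $e$, and hence $g$, by absolute constants. Lemma 4(i), with $K$ a rational subfield, bounds $q$. There are only finitely many function fields of given genus over a given finite field. ∎
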